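# Posterior contraction in strong norms from one-dimensional prior conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a general posterior contraction theorem for the supremum norm and for Sobolev norms of positive order. It covers the ordinary posterior in density estimation, Poisson intensity estimation and exponential-family regression, including classification, in any dimension and at any positive Hölder smoothness. The prior has independent wavelet coefficients, and the conditions on it concern one coefficient at a time. It follows that Student, horseshoe and spike-and-slab priors recover a function and all its derivatives in supremum norm at the exact minimax rate, without knowledge of its smoothness. Gaussian priors do so when the smoothness is known. We also find a threshold. In dimension one, an oversmoothed Student–Haar prior adapts in supremum norm when truncated at $o(n/\log n)$ coefficients. With an unbounded factor more than $n/\log n$ coefficients it remains Hellinger-adaptive, but can be inconsistent in supremum norm.

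## 1. Introduction

The general theory of posterior contraction [GV] gives rates in distances of Hellinger type. Its extension to stronger losses is a well-known problem [C], [M, §6.4]. Dolera, Favaro and Giordano [DFG] note that no comparably general theory exists for strong norms. They also ask whether heavy-tailed series priors give adaptive *ordinary* posteriors in infinite-dimensional exponential families, and whether one prior can adapt over a range of derivative losses simultaneously.

### Previous results

* **Sobolev loss.** For densities and Poisson intensities, [DFG] obtain the $H^s$ rate $n^{-(\beta-s)/(2\beta+d)}$. Their Gaussian prior is tuned to the smoothness $\beta$, and they need $\beta>5d/2$. Shen and Ghosal [SG] obtain $L^2$ rates for density derivatives with spline priors.
* **Supremum loss, known smoothness.** Optimal rates for Gaussian and exponential-power wavelet priors are known in white noise [GN1, C]. For log-density priors with $d=1$, Castillo [C] obtains the optimal rate when $\beta>1$ and the series is truncated at a level determined by $\beta$.
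* **Supremum loss, adaptation.** Spike-and-slab priors adapt in white noise [HRS], in Gaussian regression [YRR], and in Pólya trees for $\beta\le1$ [CM]. For log-densities, the strongest result we know is Naulet's [Na]. It treats $d=1$ and slabs with doubly exponential tails. It needs a known lower bound on $\beta$, and loses a factor $\log n$ when $\beta\le1/2$.
* **Heavy tails.** Agapiou and Castillo [AC] prove adaptation in white noise, including in supremum norm up to logarithms; see also [ACE1]. Their rates for density estimation and classification concern tempered posteriors in $L^1$-type losses. The upper bounds of [ACE2] are also for tempered posteriors.

### What is new

Theorem 1 is a general strong-norm contraction theorem that uses no tests, entropy bounds or conjugacy. Corollary 2 answers both questions of [DFG], exactly in $W^{s,\infty}$ and up to logarithms in $H^s$. For spike-and-slab priors it dispenses with the restrictions of [Na] listed above. Corollary 3 gives minimax supremum-norm rates for untruncated Gaussian priors for every $\beta>0$. Theorem 4 shows that the truncation imposed on heavy-tailed priors cannot be removed in general, and that its order is sharp.

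As in [HRS] and [Na], we partition the parameter space according to which coefficients are wrong. The main new tool is Lemma 7, a lower bound for the likelihood curvature that is a sum over coordinates and holds for perturbations of *any* size. It removes the need for a preliminary supremum-norm bound on the posterior, which is where restrictions on smoothness or tails usually enter.

## 2. Setting and results

### Wavelets

Let $(\psi_\lambda)$ be a tensor-product Haar or boundary-corrected Daubechies orthonormal basis of $L^2([0,1]^d)$; see [GN2, Ch. 4]. In the Daubechies case, the regularity exceeds $1$ and all smoothness indices used below. Throughout, $j=|\lambda|\ge0$ denotes the level of $\lambda$. Level $0$ includes the scaling functions, one of which is taken to be the constant $1$.

Write $v_\lambda=\langle v,\psi_\lambda\rangle$, let $V_N$ be the span of the levels $j\le N$, and put
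$$\|v\|_*=\sum_j2^{jd/2}\max_{|\lambda|=j}|v_\lambda|,\qquad \mathcal C^\beta(L)=\{v:|v_\lambda|\le L2^{-j(\beta+d/2)}\ \text{for all }\lambda\}.$$
We use three standard facts.

* **(W1)** $|\psi_\lambda|\le C2^{jd/2}$, and $\psi_\lambda$ vanishes outside a cube $Q_\lambda$ of side $\asymp2^{-j}$. A cube of side $u$ meets at most $C(1+2^ju)^d$ of the cubes of level $j$. Hence $\|v\|_\infty\le C\|v\|_*$.
* **(W2)** For $v\in V_N$, $\ |v(x)|+2^{-N}|\nabla v(x)|\le C2^{Nd}\int_{|y-x|\le C2^{-N}}|v(y)|\,dy$. For Haar, the gradient is taken inside the dyadic cubes on which $v$ is constant.
* **(W3)** For Daubechies wavelets, $\|v\|_{H^s}^2\asymp\sum_\lambda2^{2js}v_\lambda^2$. For integer $s$, $\|v\|_{W^{s,\infty}}\le C\sum_j2^{j(s+d/2)}\max_{|\lambda|=j}|v_\lambda|$.

### Models

The log-likelihood is
$$\ell(\theta)=\int\theta\,dY-n\int b(\theta)\,d\mu ,$$
and $\theta_0$ is the truth. We write $X$ for the data.

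1. **Poisson process.** $Y$ is a Poisson process of intensity $ne^{\theta_0}$, with $b=\exp$ and $d\mu=dx$.
2. **Regression.** The $X_i$ are i.i.d. with a smooth positive density $w$ on $[0,1]^d$. Given $X_i$, the response $Y_i$ has density $e^{y\theta_0(X_i)-b(\theta_0(X_i))}$ with respect to a nondegenerate measure whose log-Laplace transform $b$ is finite on $\mathbb R$. Here $Y=\sum_iY_i\delta_{X_i}$ and $\mu=n^{-1}\sum_i\delta_{X_i}$. This includes logistic, Poisson and Gaussian regression.
3. **Density estimation.** The $X_i$ are i.i.d. with density $f_0=e^{\theta_0}$. The prior is placed on the nonconstant coefficients of $\theta$, and $f=e^\theta/\int e^\theta$.

In models 1 and 3 we set $w=1$. In model 3 we take $Y=\sum_i\delta_{X_i}$, $b=\exp$ and $d\mu=dx$, and use the standard identity
$$\int_{\mathbb R}e^{\ell(\theta+t)}dt=\Gamma(n)n^{-n}\prod_if(X_i).$$
Thus the exact posterior of $f$ is obtained from $\ell$ by giving the constant coefficient Lebesgue measure as its prior. We do this in the proofs. Under this augmented posterior, $n\int e^\theta$ has the $\mathrm{Gamma}(n,1)$ law. In the statements of results for model 3, $\theta$ means $\log f$.

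### The general theorem

Put $\delta=\sqrt{(\log n)/n}$, and fix integers $N=N_n$ with
$$n/\log^2n\le2^{Nd}=o(n/\log n).\tag{1}$$

**Theorem 1.** *Fix $\kappa\in(0,1/2)$ and $L\ge1$. All other objects below may depend on $n$. Let $\theta_0\in\mathcal C^\kappa(L)$, and let the integer $J$ and the number $\epsilon$ satisfy*
$$n^\kappa\le2^{Jd}\le n^{1-\kappa},\qquad2^{Jd/2}\delta\le\epsilon\le2^{Jd/2}\delta(\log n)^L .$$
*Let the prior $\Pi$ have independent coefficients, and let $\pi_\lambda$ be the prior law of $\theta_\lambda-\theta_{0,\lambda}$. Suppose that numbers $a_\lambda>0$ satisfy*

* **(P1)** $\pi_\lambda(|x|\le a_\lambda)\ge e^{-na_\lambda^2}$ *if* $a_\lambda\ge\delta$;
* **(P2)** $\pi_\lambda(|x|>a_\lambda)\le2^{-j(d+\kappa)}$ *if* $a_\lambda<\delta$;
* **(P3)** $\pi_\lambda(|x|>ta_\lambda)\le2^{-tj(d+\kappa)}$ *for all $t\ge1$, if $j>N$.*

*Suppose that $a_\lambda\ge\delta$ for $j\le J$ and that $\sum_{j\le J}2^{jd/2}\max_{|\lambda|=j}a_\lambda\le L\epsilon$. On the levels $j>J$, assume one of the following.*

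* **(H)** $2^{jd/2}a_\lambda\le L\epsilon2^{-\kappa(j-J)}$.
* **(S)** *The basis is Daubechies, $\|\theta_0\|_{H^{d/2+\kappa}}\le L$, and*
$$a_\lambda\le\delta(\log n)^L,\qquad\sum_{|\lambda|=j}a_\lambda^2\le L2^{-j(d+2\kappa)},\qquad\sum_{|\lambda|>J}a_\lambda^2\le L\epsilon^2 .$$

*Then, in each of the three models, there are constants $M,c_0>0$ such that*
$$E_0\,\Pi\Big(|\theta_\lambda-\theta_{0,\lambda}|\le M\big(a_\lambda+\epsilon2^{-j(d/2+c_0)}1_{j\le J}\big)\text{ for all }\lambda\ \Big|\ X\Big)\to1 .\tag{2}$$
*Under* (H), *the posterior therefore contracts in supremum norm at rate $\epsilon$.*

The constants depend only on $\kappa$, $L$, the basis and the model. Since $\theta_0$ may vary with $n$, this theorem and its corollaries hold uniformly over the stated balls.

Condition (P1) is the usual prior mass condition in dimension one. Condition (P2) says that the prior alone already places the coefficient correctly.

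### Adaptation

Call a variable $\zeta$ *heavy-tailed* if its density is at least $c(1+|x|)^{-q'}$ and $P(|\zeta|>x)\le Cx^{-q}$, for some $q,q'>0$. Student, Cauchy and horseshoe variables qualify. Let $\theta_\lambda=0$ for $j>N$. For $j\le N$, take independent coefficients as follows.

| Prior | Law of $\theta_\lambda$ | Range of $\beta$ | $\delta_*^2$ |
|---|---|---|---|
| HT | $\sigma_j\zeta$ with $\zeta$ heavy-tailed, $\sigma_j=2^{-j(\alpha+d/2)}$ | $0<\beta<\alpha-d/q$ | $(\log n)/n$ |
| OT | $\sigma_j\zeta$ with $\zeta$ heavy-tailed, $\sigma_j=2^{-j^2}$ | $\beta>0$ | $(\log n)^2/n$ |
| SS | a fixed positive continuous density with probability $2^{-j(d+1)}$, otherwise $0$ | $\beta>0$ | $(\log n)/n$ |

The HT and OT scalings are those of [AC]. None of these priors depends on $\beta$.

**Corollary 2.** *Let $\epsilon_n(s)=\delta_*^{2(\beta-s)/(2\beta+d)}$. The following hold for each prior in the table and each model, with a constant $M$.*

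1. *If $\theta_0\in\mathcal C^\beta(L)$, then for every integer $0\le s<\beta$,*
$$E_0\Pi\big(\|\theta-\theta_0\|_{W^{s,\infty}}>M\epsilon_n(s)\mid X\big)\to0 .$$
2. *If $\|\theta_0\|_{H^\beta}\le L$ and $\beta>d/2$, then for every real $0\le s<\beta$,*
$$E_0\Pi\big(\|\theta-\theta_0\|_{H^s}>M\epsilon_n(s)\mid X\big)\to0 .$$

*For the Haar basis, part 1 holds with $s=0$.*

For HT and SS, the rate in part 1 is the exact minimax rate $((\log n)/n)^{(\beta-s)/(2\beta+d)}$; see [St, GN2]. The map $\theta\mapsto b'(\theta)$ is Lipschitz on bounded subsets of $W^{s,\infty}$. So part 1 also holds for the density, intensity or regression function itself.

**Corollary 3.** *Let $\beta>0$, $p\ge1$ and $\theta_0\in\mathcal C^\beta(L)$. Consider the untruncated prior*
$$\theta_\lambda=(j+1)^{-1/p}2^{-j(\beta+d/2)}\zeta_\lambda,\qquad\zeta_\lambda\text{ i.i.d. with density}\propto e^{-|x|^p}.$$
*In each model, part 1 of Corollary 2 holds with the minimax rate $((\log n)/n)^{(\beta-s)/(2\beta+d)}$. For the Gaussian prior of* [DFG], *whose standard deviations are $\asymp2^{-j(\beta+d/2)}$, it holds with rate $\sqrt{\log n}\,n^{-(\beta-s)/(2\beta+d)}$.*

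### The truncation threshold

**Theorem 4.** *Consider density estimation.*

1. *Take the HT or OT prior, either untruncated or truncated at any level $N'\ge N$. If $\log f_0\in\mathcal C^\beta(L)$ with $\beta$ in the range of the table, then the ordinary posterior contracts in Hellinger distance at rate $\epsilon_n(0)$.*
2. *Let $d=1$. Take the OT prior on the Haar basis with Student $t_q$ coefficients, truncated at levels $N'_n\le\infty$ such that $2^{N'_n}(\log n)/n\to\infty$. Then there are $\beta>0$ and a fixed density with $\log f_0\in\mathcal C^\beta(1)$ such that*
$$\liminf_nE_0\Pi\big(\|\log f-\log f_0\|_\infty\le\tfrac14\mid X\big)=0 .$$

By Corollary 2, the prior in part 2 adapts in supremum norm over the same class when it is truncated as in (1).

**Scope.** Our adaptive $H^s$ rates carry a logarithmic factor that the non-adaptive rate of [DFG] does not. We do not treat inverse problems. The counterexample is proved for the Haar basis and small $\beta$ only.

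## 3. Four lemmas

Constants $c,C$ may change from line to line, and $n$ is large. Put
$$D(t,v)=b(t+v)-b(t)-b'(t)v,\qquad Z(u)=\int u\,dY-n\int u\,b'(\theta_0)\,d\mu,\qquad Z_\lambda=Z(\psi_\lambda),$$
$$\mathcal E_\lambda(g)=\int\big(b'(\theta_0+g)-b'(\theta_0)\big)\psi_\lambda\,d\mu .$$
For every finite wavelet sum $v$,
$$\ell(\theta_0+g+v)-\ell(\theta_0+g)=\sum_\lambda v_\lambda\big(Z_\lambda-n\mathcal E_\lambda(g)\big)-n\int D(\theta_0+g,v)\,d\mu .\tag{3}$$

Let $I=w\,b''(\theta_0)$, and let $I_\lambda$ be its value at some point of $Q_\lambda$. Since $\theta_0\in\mathcal C^\kappa(L)$, we have $I\asymp1$. Moreover, $\theta_0$ and $I$ oscillate by at most $C2^{-j\kappa}$ on $Q_\lambda$ and on dyadic cubes of side $2^{-j}$.

We use the Huber function
$$\Phi_R(x)=\max_{|y|\le R}\big(xy-y^2/2\big).\tag{4}$$
It is even and convex, and $\tfrac12|x|\min(|x|,R)\le\Phi_R(x)\le R|x|$. The function $\sqrt{\Phi_R}$ is increasing and concave on $[0,\infty)$, so it is subadditive on $\mathbb R$.

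**Lemma 5 (design).** *With probability tending to one, the following hold.*

(a) *$\mu(Q)\le C(|Q|+\delta^2)$ for every cube $Q$. Consequently $\int|\psi_\lambda|^pd\mu\le C2^{jdp/2-(j\wedge N)d}$ for $p=1,2,4$, and $\int v^2d\mu\le C\|v\|_2^2$ on $V_N$.*

(b) *For $|\lambda|=j\le N$ and $|\lambda'|=k\le N$, the difference*
$$\Delta_{\lambda\lambda'}=\int b''(\theta_0)\psi_\lambda\psi_{\lambda'}d\mu-\int I\psi_\lambda\psi_{\lambda'}dx$$
*satisfies $|\Delta_{\lambda\lambda'}|\le C\delta2^{(j\wedge k)d/2}$.*

(c) *Uniformly in $v\in V_N$ and $\rho>0$, $\ \int b''(\theta_0)\Phi_\rho(v)\,d\mu\ge(1-o(1))\int I\Phi_\rho(v)\,dx$.*

*Proof.* Only regression needs an argument.

(a) Apply Bernstein's inequality and a union bound to the dyadic cubes of volume $\asymp\delta^2$. The consequences follow from (W1), (W2) and Fubini's theorem.

(b) The summands have variance at most $C2^{(j\wedge k)d}$ and are bounded by $C2^{(j+k)d/2}$. There are at most $n^2$ pairs, and $\delta2^{Nd/2}\to0$. Bernstein's inequality gives the claim.

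(c) Choose $m\to\infty$ with $2^{(N+m)d}\delta^2\to0$. By Bernstein's inequality,
$$\int_Tb''(\theta_0)\,d\mu=(1+o(1))\int_TI\,dx$$
simultaneously for all dyadic cubes $T$ of side $2^{-N-m}$. Let $\bar v(x)$ be the average of $|v|$ over the points within distance $C2^{-N}$ of $x$. By (W2), $v$ oscillates by at most $C2^{-m}\bar v(x)$ on the cube $T\ni x$. By subadditivity and convexity,
$$\sqrt{\Phi_\rho(v(x))}\le\inf_T\sqrt{\Phi_\rho(v)}+\sqrt{C2^{-m}\Phi_\rho(\bar v(x))}.$$
Take $L^2(I\,dx)$ norms. Jensen's inequality gives $\int\Phi_\rho(\bar v)\le C\int\Phi_\rho(v)$, so the last term is absorbed into the left side. ∎

From now on we work on this event.

**Lemma 6 (noise).** *With probability tending to one,*
$$|Z_\lambda|\le C\big(n\delta+j2^{jd/2}\big)\quad\text{for all }\lambda.\tag{5}$$
*In particular $|Z_\lambda|\le Cn\delta$ for $j\le N$. Also, uniformly over $J<j\le N$,*
$$E_0\big[e^{Z_\lambda^2/(2nI_\lambda)}1_{|Z_\lambda|\le Cn\delta}\mid\mu\big]\le n^{o(1)}.\tag{6}$$

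*Proof.* In all three models, $E_0[e^{Z(u)}\mid\mu]\le\exp\big(n\int D(\theta_0,u)\,d\mu\big)$. This is an equality in models 1 and 2. In model 3 it follows from $x^n\le e^{n(x-1)}$.

If $2^{jd}\le\delta^{-2}$, take $u=\pm\delta\psi_\lambda$. Otherwise take $u=\pm2^{-jd/2}\psi_\lambda$, and note that then $j\ge c\log n$. In both cases the exponent is at most $C\log n$, by Lemma 5(a). Markov's inequality and a union bound give (5).

Now let $J<j\le N$ and $|t|\le C'\delta$. Then $\|t\psi_\lambda\|_\infty\to0$, so Lemma 5(b) gives
$$E_0[e^{tZ_\lambda}\mid\mu]\le e^{(1+o(1))nI_\lambda t^2/2}.$$
If $|Z_\lambda|\le Cn\delta$ and $C'$ is large, completing the square gives
$$e^{Z_\lambda^2/(2nI_\lambda)}\le C\sqrt n\int_{|t|\le C'\delta}e^{tZ_\lambda-nI_\lambda t^2/2}dt .$$
Taking expectations proves (6). ∎

**Lemma 7 (the curvature separates over coordinates).** *For $\eta\in(0,1/2)$ there are $c_\eta,C_\eta>0$ with the following property. Put $\gamma_\lambda=c_\eta$ for $j\le J$, and $\gamma_\lambda=(1-\eta)I_\lambda\ge c_\eta$ for $J<j\le N$. Let $(R_\lambda)_{j\le N}$ be positive numbers with $\|R\|_*\to0$. Then, for large $n$, every $g$ with $\|g\|_\infty\le c_\eta$ and every finite sum $v$ satisfy*
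$$\int D(\theta_0+g,v)\,d\mu\ge\sum_{|\lambda|\le N}\gamma_\lambda\Phi_{R_\lambda}(v_\lambda)-C_\eta\sum_{|\lambda|>N}|v_\lambda|\int|\psi_\lambda|\,d\mu .$$

*Proof.* Let $\eta'=\eta/4$. Choose $\rho\in(0,1)$ such that $b''(\theta_0+t)\ge(1-\eta')b''(\theta_0)$ for $|t|\le2\rho$. If $\|g\|_\infty\le\rho$, Taylor's formula and $b''\ge0$ give
$$D(\theta_0+g,v)\ge(1-\eta')b''(\theta_0)\int_0^{|v|\wedge\rho}(|v|-t)\,dt=(1-\eta')b''(\theta_0)\Phi_\rho(v).$$
Write $v=v'+v''$, where $v'$ is the projection on $V_N$. By subadditivity,
$$\Phi_\rho(v)\ge(1-\eta')\Phi_\rho(v')-|v''|/\eta'.$$
By Lemma 5(c), and since $(1-\eta')^4\ge1-\eta$, it remains to prove
$$\int I\Phi_\rho(v')\,dx\ge\sum_{|\lambda|\le N}\tilde\gamma_\lambda\Phi_{R_\lambda}(v_\lambda).\tag{7}$$
Here $\tilde\gamma_\lambda$ is a small constant $c'$ for $j\le J$, and $\tilde\gamma_\lambda=(1-\eta')I_\lambda$ for $j>J$.

Let $y_\lambda$ be $v_\lambda$ clipped to $[-R_\lambda,R_\lambda]$, and let $u=\sum_{|\lambda|\le N}\tilde\gamma_\lambda y_\lambda\psi_\lambda$. Then $\|u/I\|_\infty\le C\|R\|_*\le\rho$. Taking $y=u/I$ in (4) gives
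$$\int I\Phi_\rho(v')\,dx\ge\sum\tilde\gamma_\lambda y_\lambda v_\lambda-\tfrac12\int u^2/I\,dx.$$
Since $\Phi_{R_\lambda}(v_\lambda)=y_\lambda v_\lambda-y_\lambda^2/2$, inequality (7) follows if $\int u^2/I\le\sum\tilde\gamma_\lambda y_\lambda^2$.

Split $u=u'+u''$ into the levels $j\le J$ and $j>J$. By (W1) and the oscillation bound on $I$,
$$\Big\|\frac{u''}{\sqrt I}-\sum_{|\lambda|>J}\frac{u_\lambda\psi_\lambda}{\sqrt{I_\lambda}}\Big\|_2\le C\sum_{j>J}2^{-j\kappa}\|u''\|_2=o(\|u''\|_2).$$
Therefore
$$\int\frac{u^2}I\le\Big(1+\frac2{\eta'}\Big)Cc'\sum_{|\lambda|\le J}\tilde\gamma_\lambda y_\lambda^2+\Big(1+\frac{\eta'}2\Big)(1+o(1))(1-\eta')\sum_{|\lambda|>J}\tilde\gamma_\lambda y_\lambda^2 .$$
Both prefactors are at most $1$ when $c'$ is small and $n$ is large. ∎

**Lemma 8 (interaction).** *There are $c_0,C_1>0$ with the following property. Put $\xi_j=\epsilon2^{-(j\wedge J)(d/2+c_0)}$, and fix $K,K_1\ge1$. Suppose that the part of $g$ on levels $\le J$ has $\|\cdot\|_*$ norm at most $K_1\epsilon$, and that $|g_{\lambda'}|\le Ka_{\lambda'}$ above level $J$. Then, for large $n$,*
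$$|\mathcal E_\lambda(g)|\le C_1(K+K_1)\xi_j\qquad\text{whenever }j\le N\text{ and }g_\lambda=0 .$$

*Proof.* Call a term *negligible* if it is $O(n^{-c}\epsilon2^{-(j\wedge J)d/2})$ for some $c>0$ independent of $K,K_1$. Terms of order $n^{-1/2-c}$ are negligible. Since $2^J\le n$, negligible terms are $o(\xi_j)$ when $c_0$ is small. Write $g_k$ for the level-$k$ part of $g$.

*Discarding the finest levels.* Under (H), take $J'$ with $2^{J'd}\asymp n^{1-\kappa/2}$. The part of $g$ above $J'$ has supremum norm $O(\epsilon n^{-c})$. Its effect on $\mathcal E_\lambda$ is negligible, because $\int|\psi_\lambda|\,d\mu\le C2^{-jd/2}$. Let $u$ be the rest of $g$, and let $z=0$.

Under (S), Lemma 5(a) gives
$$\sum_{k>N}\|g_k\|_{L^2(\mu)}\le C\sum_{k>N}2^{(k-N)d/2}\|g_k\|_2=O(n^{-1/2-c}).$$
So the part above $N$ has negligible effect, by Cauchy–Schwarz. Let $u$ be the part of $g$ on levels $\le J$, and $z$ the part on levels in $(J,N]$.

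In both cases $u\in V_{J'}$ and $T:=\|u\|_*\le C(K+K_1)\epsilon$. Since $u+z$ is bounded and orthogonal to $\psi_\lambda$, Taylor's formula gives
$$\mathcal E_\lambda(u+z)=\int(I-I_\lambda)\psi_\lambda(u+z)\,dx+\sum_{\lambda'}\Delta_{\lambda\lambda'}(u+z)_{\lambda'}+O\Big(\int(u^2+z^2)|\psi_\lambda|\,d\mu\Big).$$
At level $k$, at most $C2^{(k-j)_+d}$ cubes $Q_{\lambda'}$ meet $Q_\lambda$.

*Terms in $u$.* The first is at most $CT2^{-j(d/2+\kappa)}$, which has the required form if $c_0\le\kappa$. By Lemma 5(b), the second is at most $CT\delta2^{(J'-j)_+d/2}$. The third is at most $CT^22^{-jd/2}$. These two are negligible, because $\delta2^{J'd/2}$ and $\epsilon$ are $O(n^{-c})$.

*Terms in $z$.* Let $\bar a=K\delta(\log n)^L$, which bounds the coefficients of $z$. By Cauchy–Schwarz, the second term is at most
$$C\delta\sum_{k>J}2^{kd/2}\|g_k\|_2=O(\delta2^{-J\kappa}).$$
For $J<k\le N$ we have $\|g_k\|_{L^4(\mu)}^4\le C2^{kd}\bar a^2\|g_k\|_2^2=O(\bar a^22^{-2k\kappa})$. So the third term is at most $C\|z\|_{L^4(\mu)}^2=O(\bar a2^{-J\kappa})$. Both are negligible.

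For the first term let $F=(I-I_\lambda)\psi_\lambda$, so that $\|F\|_2\le C2^{-j\kappa}$. The space $H^{d/2+\kappa}$ is an algebra, and composition with a smooth function maps its bounded sets to bounded sets. Hence $\|F\|_{H^{d/2+\kappa}}\le C2^{j(d/2+\kappa)}$, and
$$\sum_{|\lambda'|=k}|F_{\lambda'}|\le C2^{(k-j)_+d/2}\min\big(2^{-j\kappa},2^{(j-k)(d/2+\kappa)}\big).$$
For $k>J$ this is $O(n^{-c})$. Indeed, if $k-j\ge\kappa J/(2d)$, use the second entry of the minimum. Otherwise $j>J/2$, and the first entry gives $C2^{-\kappa J/4}$. Summing over $O(\log n)$ levels yields $|\int Fz|=O(\bar an^{-c}\log n)$, which is negligible. ∎

## 4. Proof of Theorem 1

Work on the events of Lemmas 5 and 6, and write $h=\theta-\theta_0$. The hypotheses give $\|a\|_*=O(n^{-c})$ and $\sum_\lambda a_\lambda^2\le C\epsilon^2$. By (P3) and Borel–Cantelli, $\Pi$-almost everywhere $|h_\lambda|>a_\lambda$ for only finitely many $\lambda$.

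### Step 1. The box

Constants $\eta,K,K_0,j_0,K_1$ will be chosen in this order. Let
$$S=\{\lambda:j\le N,\ a_\lambda\ge\eta\delta\}.$$
This set contains all levels $\le J$. The inequality in (P1) holds on all of $S$, since (P2) gives mass at least $1/2\ge n^{-\eta^2}$. It also holds for the Lebesgue factor in model 3.

Put $e_j=C_1(K+K_1)\xi_j$. Note that $e_j=o(\delta)$ for $j>J$. Define
$$r_\lambda=\begin{cases}K_0\epsilon,&j\le j_0,\\K(a_\lambda+e_j),&j_0<j\le J,\\Ka_\lambda,&j>J,\ \lambda\in S,\\a_\lambda,&\lambda\notin S,\end{cases}\qquad\mathcal B=\{h:|h_\lambda|\le r_\lambda\text{ for all }\lambda\}.$$
We take $K_0\ge L$, so that $r_\lambda\ge a_\lambda$. We have
$$\sum_{j\le J}2^{jd/2}\max_{|\lambda|=j}r_\lambda\le\epsilon\Big(CK_02^{j_0d/2}+KL+KC_1(K+K_1)\sum_{j>j_0}2^{-jc_0}\Big).$$
Given $K$ and $K_0$, choose $j_0$ with $KC_1\sum_{j>j_0}2^{-jc_0}\le1/4$. Then choose $K_1$ so large that the right side is at most $K_1\epsilon$. Lemma 8 now applies to every $g\in\mathcal B$, and $\|r\|_*\to0$.

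Set $R_\lambda=r_\lambda+\delta^{1/2}2^{-Nd/4}$ for $j\le N$. By (1), $\|R\|_*\to0$ and $\min_\lambda R_\lambda/\delta\to\infty$.

It suffices to prove that $\Pi(\mathcal B^c\mid X)\to0$ in probability, since (2) holds on $\mathcal B$. In model 3, passing from $\theta$ to $\log f$ changes only the constant coefficient. On $\mathcal B$ the change is $|\log\int f_0e^h|\le C\|h\|_2=O(\epsilon)$.

### Step 2. Reduction to one-dimensional integrals

For $j\le N$ put $p_\lambda=|Z_\lambda|/n+e_j$ and
$$U_\lambda(x)=np_\lambda|x|-n\gamma_\lambda\Phi_{R_\lambda}(x),\qquad W_\lambda(x)=np_\lambda|x|+Cnx^2 .$$
For $j>N$ put $U_\lambda(x)=W_\lambda(x)=C_\eta\,j2^{jd/2}(\log n)|x|$.

Let $A$ be a finite set of indices. Let $g\in\mathcal B$ vanish on $A$, and let $v$ be supported on $A$. We claim that
$$-\sum_{A}W_\lambda(v_\lambda)\le\ell(\theta_0+g+v)-\ell(\theta_0+g)\le\sum_AU_\lambda(v_\lambda),\tag{8}$$
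where the upper bound holds for all such $v$, and the lower bound holds when all $|v_\lambda|\le a_\lambda$.

The upper bound follows from (3) and Lemmas 7 and 8. For the lower bound, use $D\le Cv^2\le C(v'^2+|v''|)$, with $v',v''$ as in Lemma 7, together with Lemma 5(a). For $j>N$, both bounds use that $|Z_\lambda|$, $n|\mathcal E_\lambda(g)|$ and $n\int|\psi_\lambda|\,d\mu$ are at most $Cj2^{jd/2}\log n$. This follows from (1), (5) and Lemma 5(a).

For $j>j_0$ define
$$\omega_\lambda=\frac{\int_{|x|>r_\lambda}e^{U_\lambda}d\pi_\lambda}{\int_{|x|\le a_\lambda}e^{-W_\lambda}d\pi_\lambda}.$$
Let $A(h)=\{\lambda:|h_\lambda|>r_\lambda\}$, and let $A$ be a finite set of indices above level $j_0$. Fix the coordinates $g$ outside $A$, and integrate (8) over the coordinates in $A$. By independence,
$$\Pi(A(h)=A\mid X)\le\Pi(\mathcal B\mid X)\prod_{\lambda\in A}\omega_\lambda.\tag{9}$$

### Step 3. The sum of the $\omega_\lambda$ tends to zero in probability

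*Case $\lambda\notin S$, $j\le N$.* Here $j>J$, $a_\lambda<\eta\delta$ and $p_\lambda\le C\delta=o(R_\lambda)$. By (4),
$$U_\lambda\le\frac{np_\lambda^2}{2(1-\eta)I_\lambda}\le\frac{Z_\lambda^2}{2nI_\lambda}+C\eta\log n .$$
Also $W_\lambda\le C\eta\log n$ on $[-a_\lambda,a_\lambda]$. These constants $C$ do not depend on $\eta$. By (P2),
$$\omega_\lambda\le2\cdot2^{-j(d+\kappa)}n^{C\eta}e^{Z_\lambda^2/(2nI_\lambda)} .$$
By (6), on the event (5) the sum of these terms has expectation at most $n^{C\eta+o(1)}2^{-J\kappa}$. We fix $\eta$ with $C\eta<\kappa^2/d$, so that this tends to zero.

*Case $\lambda\in S$, $j>j_0$.* Here $p_\lambda+a_\lambda\le C_\eta r_\lambda/K$. Take $K$ so large that this is at most $c_\eta r_\lambda/4$. For $|x|>r_\lambda$ we have $\Phi_{R_\lambda}(x)\ge r_\lambda|x|/2$, and so $U_\lambda(x)\le-c_\eta nr_\lambda^2/4$. By (P1), the denominator of $\omega_\lambda$ is at least $\exp(-C_\eta nr_\lambda^2/K^2)$. Since $r_\lambda\ge K\eta\delta$, we can fix $K$ so that
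$$\omega_\lambda\le e^{-c_\eta nr_\lambda^2/8}\le n^{-2}.$$
There are at most $n$ such indices.

*Case $j>N$.* Since $2^{jd/2}a_\lambda\log n\to0$ uniformly, $U_\lambda(x)=W_\lambda(x)\le o(1)\,j|x|/a_\lambda$. By (P3),
$$\omega_\lambda\le2e^{o(1)j}\sum_{t=1}^\infty e^{o(1)j(t+1)}2^{-tj(d+\kappa)}\le2^{-j(d+\kappa/2)} .$$
The sum over these indices is $O(2^{-N\kappa/2})$.

### Step 4. The coarsest levels

Let $\mathcal G$ be the event that $|h_\lambda|>K_0\epsilon$ for some $\lambda$ with $j\le j_0$. Partition $\mathcal G$ according to $A=A(h)\setminus S$, and apply (8) to the set $S\cup A$.

Now $g$ vanishes on $S$, so Lemma 8 applies with $K=K_1=1$. For $\lambda\in S$ we may therefore use $p_\lambda=|Z_\lambda|/n+2C_1\xi_j$ in $U_\lambda$ and $W_\lambda$. As in (9),
$$\Pi(\mathcal G,\ A(h)\setminus S=A\mid X)\le\omega_*\prod_{\lambda\in A}\omega_\lambda,\qquad\omega_*=\frac{\int_{\mathcal G}e^{\sum_SU_\lambda}\prod_Sd\pi_\lambda}{\prod_S\int_{|x|\le a_\lambda}e^{-W_\lambda}d\pi_\lambda}.\tag{10}$$

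With this $p_\lambda$ we have $p_\lambda\le C\epsilon$ and $\sum_S(p_\lambda+a_\lambda)^2\le C_\eta\epsilon^2$. These constants do not depend on $K_0$, $j_0$ or $K_1$. By (P1), the denominator of $\omega_*$ is at least $e^{-C_\eta n\epsilon^2}$.

For large $K_0$ we have $p_\lambda\le\gamma_\lambda R_\lambda/2$ on all of $S$. Then (4) gives
$$\sum_SU_\lambda\le C_\eta n\epsilon^2-\Psi/2,\qquad\Psi=n\sum_S\gamma_\lambda\Phi_{R_\lambda}(x_\lambda).$$
On $\mathcal G$, $\Psi\ge c_\eta K_0^2n\epsilon^2/2$. Moreover $\int e^{-\Psi/4}\prod_Sd\pi_\lambda\le1$, since a Lebesgue factor contributes $O(n^{-1/2})$. So we can fix $K_0$, independently of $j_0$ and $K_1$, such that $\omega_*\le e^{-n\epsilon^2}$.

Finally, sum (9) over nonempty $A$ and (10) over all $A$. This gives
$$\Pi(\mathcal B^c\mid X)\le(1+\omega_*)\prod_{|\lambda|>j_0}(1+\omega_\lambda)-1\to0$$
in probability. ∎

## 5. Proofs of the corollaries

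We apply Theorem 1 with $\kappa$ small and its constant $L$ large.

**Proof of Corollary 2.** Choose $J$ with $2^{-J(\beta+d/2)}\asymp\delta_*$, and put $\epsilon=2^{Jd/2}\delta_*\asymp2^{-J\beta}$. All three priors satisfy
$$\pi_\lambda(|x|\le\delta)\ge e^{-Cn\delta_*^2}\ \ (j\le N),\qquad\Pi\big(|\theta_\lambda|>2^{-j(\beta+d/2)}\big)\le2^{-j(d+\kappa)}\ \ (j>J).\tag{11}$$
For HT and OT, the first probability is at least $c\delta\sigma_j^{q'}$, and the second is at most $C(\sigma_j2^{j(\beta+d/2)})^q$. For SS, the corresponding bounds are $c\delta2^{-j(d+1)}$ and $2^{-j(d+1)}$.

For a large constant $C_0$, take
$$a_\lambda=C_0\delta_*\ \ (j\le J),\qquad a_\lambda=\min\big(C_0\delta_*,\ |\theta_{0,\lambda}|+2^{-j(\beta+d/2)}\big)\ \ (j>J).$$
Then (11) gives (P1) and (P2). For $j>N$ the second entry of the minimum is $o(\delta)$; in part 2 this uses $\beta>d/2$. Since $\theta_\lambda=0$ there, (P3) holds.

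In part 1, $a_\lambda\le C2^{-j(\beta+d/2)}$ for $j>J$, so (H) holds. On the event in (2),
$$\|h\|_{W^{s,\infty}}\le C\sum_{j\le J}2^{js}\big(2^{jd/2}\delta_*+\epsilon2^{-jc_0}\big)+C\sum_{j>J}2^{j(s-\beta)}\le C2^{Js}\epsilon .$$
In part 2, $\sum_{|\lambda|=j}a_\lambda^2\le C2^{-2j\beta}$ for $j>J$, so (S) holds. On the same event,
$$\|h\|_{H^s}^2\le C\sum_{j\le J}2^{2js}\big(2^{jd}\delta_*^2+\epsilon^22^{-2jc_0}\big)+C\sum_{j>J}2^{2j(s-\beta)}\le C2^{2Js}\epsilon^2 .$$
Finally, $2^{Js}\epsilon\asymp\epsilon_n(s)$. ∎

**Proof of Corollary 3.** Take $J$ and $\epsilon$ as above, with $\delta_*=\delta$. Let $a_\lambda=C_0\delta$ for $j\le J$, and $a_\lambda=C_02^{-j(\beta+d/2)}$ for $j>J$.

For $j\le J$ we have $\pi_\lambda(|x|\le\delta)\ge c\delta e^{-C(j+1)}\ge n^{-C}$. For $j>J$ and $t\ge1$,
$$\pi_\lambda(|x|>ta_\lambda)\le P\big(|\zeta|>tC_0j^{1/p}/2\big)\le Ce^{-cC_0tj}.$$
So (P1)–(P3) and (H) hold for large $C_0$, and we sum as before.

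For the Gaussian prior of [DFG], take $2^J\asymp n^{1/(2\beta+d)}$ and $\epsilon=2^{Jd/2}\delta$, and use $a_\lambda=C_0\sqrt j\,2^{-j(\beta+d/2)}$ for $j>J$. The same two estimates hold, and summing gives the rate $2^{Js}\epsilon$. ∎

## 6. Proof of Theorem 4

### Part 1

We sum powers of the prior masses of small cells, an idea used in [WLP]. Take $J$ and $\epsilon$ as in the proof of Corollary 2. Let $\tau_j=\delta_*$ for $j\le J$, and $\tau_j=2^{-j(\beta+d/2)}$ for $j>J$.

Partition the $\lambda$-th axis into intervals of length $\tau_j$ centred on $\tau_j\mathbb Z$. By Borel–Cantelli, the prior is carried by the countably many product cells with finitely many noncentral factors. Each cell has supremum-norm diameter at most $C\epsilon$.

Take $\varrho<1$ close to $1$, so that in particular $\varrho(1+q)>1$. Group the noncentral intervals of one axis dyadically and apply Hölder's inequality. The $\varrho$-th powers of all interval masses on that axis then sum to at most
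$$1+C\sum_{i\ge0}2^{i(1-\varrho)}\big(2^{-i}\sigma_j/\tau_j\big)^{q\varrho}\le1+C(\sigma_j/\tau_j)^{q\varrho}.$$
For $j\le J$ this is at most $n^C$. The product over $|\lambda|>J$ is bounded; for HT this uses $q\varrho(\alpha-\beta)>d$. Hence
$$\sum_{\text{cells}}\Pi(\text{cell})^\varrho\le e^{Cn\epsilon^2}.$$

For $B>0$, let $\mathcal P_n$ be the union of the cells of mass at least $e^{-Bn\epsilon^2}$. It consists of at most $e^{Bn\epsilon^2}$ cells, and $\Pi(\mathcal P_n^c)\le e^{-((1-\varrho)B-C)n\epsilon^2}$.

The bounds (11) also hold without truncation. They give prior mass at least $e^{-Cn\epsilon^2}$ to the supremum-norm ball of radius $C\epsilon$ about $\theta_0$, modulo constants.

By [VZ, Lemma 3.1], a supremum distance $O(\epsilon)$ between exponents gives Hellinger distance $O(\epsilon)$, and Kullback–Leibler divergence and variation $O(\epsilon^2)$. We therefore have three bounds: Kullback–Leibler prior mass at least $e^{-Cn\epsilon^2}$, a sieve of entropy $O(n\epsilon^2)$, and remaining mass at most $e^{-C'n\epsilon^2}$ with $C'$ as large as we wish. These are the hypotheses of [GV, Theorem 8.9], which gives Hellinger contraction at rate $\epsilon$. ∎

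### Part 2

The likelihood does not penalise a deep narrow hole placed between the observations. We choose the truth so that such a hole cancels many coefficients that are expensive under the prior.

Let $\psi_{j0}$ be the Haar function supported on $[0,2^{-j})$ and positive on its left half. The level-$j$ prior density is $\asymp\sigma_j^q(\sigma_j+|x|)^{-q-1}$. Fix $\eta>0$ with $8\eta(q+1)<q/192$, and put
$$m=\log_2n,\quad J_1=\lfloor m/4\rfloor,\quad J_2=\lfloor(1-8\eta)m\rfloor,\quad J_3=N'_n\wedge\lfloor m\rfloor .$$

Let $\theta_*$ be any log-density that is a finite Haar sum, with levels at most $j_*$. Constants may depend on $\theta_*$. Let $\theta_0=\theta_0^{(n)}$ be the log-density obtained by normalising
$$\theta_*+\sum_{j_*<j\le J_1}n^{-1/3}2^{j/2}\psi_{j0}+\sum_{J_1<j\le J_2}n^{-1/2+2\eta}\psi_{j0}.\tag{12}$$
The added coefficients are at most $2^{-j(2\eta+1/2)}$, and $\|\theta_0-\theta_*\|_\infty\le Cn^{-2\eta}$.

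Let $G=\{\|h\|_\infty\le1\}$ and $G'=G\cap\{\|h\|_2\le n^{-1/2+\eta}\}$. We first show that the augmented posterior mass of $G$ tends to zero under $\theta_0^{(n)}$. We work on the event (5).

**Step 1. The set $G\setminus G'$ is negligible.** Call $\lambda$ *active* if $|h_\lambda|>2^{-j}/n$. The inactive part of $h$ has supremum norm at most $C/n$, so it contributes $O(1)$ to $Z(h)$. On $G$ we have $|h_\lambda|\le2^{-j/2}$ and $D(\theta_0,h)\ge ch^2$. By (5),
$$\ell(\theta)-\ell(\theta_0)\le C-cn\|h\|_2^2+C\sum_{\text{active}}(\log n+j)\qquad\text{on }G.$$

Let $F$ consist of the indices with $j\le(\log n)^{2/3}$ or $\theta_{0,\lambda}\ne0$. Then $|F|=n^{o(1)}$. An index outside $F$ is active with prior probability at most $2^{-qj^2/2}$, and
$$\sum_{\lambda\notin F}2^{-qj^2/2}e^{C(\log n+j)}\to0 .$$
By independence, $\int_{G\setminus G'}e^{\ell-\ell(\theta_0)}d\Pi\le\exp(n^{o(1)}-cn^{2\eta})$.

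The event that no index is active has prior mass at least $\tfrac12e^{-C|F|\log^2n}$, and $|\ell-\ell(\theta_0)|\le C$ on it. Hence $\Pi(G\setminus G'\mid X)\to0$.

**Step 2. An empty interval.** The interval $[0,2^{-J_2-1})$ contains at least $n^{7\eta}$ dyadic intervals of length $2^{-J_3}$. Each contains no observation with probability $n^{-o(1)}$, because $n2^{-J_3}=o(\log n)$. These events are pairwise negatively correlated. By Chebyshev's inequality, with probability tending to one some such interval $H$ is empty.

Put $\phi=n^{-1/3}2^{J_3}1_H$. Since $\phi\ge0$ and $\phi$ vanishes at the data,
$$\ell(\theta-\phi)\ge\ell(\theta)\quad\text{for every }\theta.\tag{13}$$

Write $\theta=(x,y)$, where $x$ collects the coefficients of $\psi_{j0}$ for $j_*<j\le J_1$, and $y$ collects the others. Let $x_0$ be the true value of $x$. By construction, $\phi=(x_0,y_1)$. The vector $y_1$ has a constant coefficient and one nonzero Haar coefficient at each level $j\le j_*$ and $J_1<j<J_3$. All its entries are at most $n^{1/6}$ in absolute value.

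**Step 3. Upper bound on $G'$.** Let $\mathcal Y$ be the set of $y$ for which $g=(x_0,y)-\theta_0$ satisfies $\|g\|_\infty\le2$ and $\|g\|_2\le n^{-1/2+\eta}$. If $(x,y)\in G'$, the function with coefficients $x-x_0$ has supremum norm at most $Cn^{1/8-1/2+\eta}\le1$. So $y\in\mathcal Y$.

For an index $\lambda$ belonging to $x$, we have $g_\lambda=0$, and $\theta_*$ is constant on $Q_\lambda$. Hence
$$|\mathcal E_\lambda(g)|\le Cn^{-2\eta}\|g\|_2+Cn^{1/8}\|g\|_2^2\le n^{-1/2}.$$
By (3), on $G'$,
$$\ell(x,y)-\ell(x_0,y)\le\sum_j\big(Cn\delta|x_j-x_{0,j}|-cn|x_j-x_{0,j}|^2\big)\le Cm^2 .$$
On $G'$ each $|x_j|\ge1/n$, which has prior probability at most $C(n\sigma_j)^q$. Since $\sum_{j\le J_1}j^2=m^3/192+O(m^2)$,
$$\int_{G'}e^\ell d\Pi\le2^{-qm^3/192+Cm^2}\int_{\mathcal Y}e^{\ell(x_0,y)}d\Pi(y).\tag{14}$$

**Step 4. Lower bound using the hole.** Let $y\in\mathcal Y$ and $\max_j|x_j|\le n^{-2}$. By (13),
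$$\ell(x,y-y_1)\ge\ell(x_0+x,y)\ge\ell(x_0,y)-C .$$
The set of such $x$ has prior mass at least $2^{-Cm^2}$.

The translation $y\mapsto y-y_1$ preserves the Lebesgue factor. It multiplies the prior density of each shifted Haar coordinate by at least $c\big((\sigma_j+|y_\lambda|)/n\big)^{q+1}$. This factor is bounded below as follows.

* For $j\le j_*$, it is at least $n^{-C}$.
* For $J_1<j\le J_2$, it is at least $n^{-C}$, because (12) forces $|y_\lambda|\ge n^{-1/2}$.
* For $J_2<j<J_3$, it is at least $n^{-C}2^{-(q+1)m^2}$. There are at most $8\eta m+1$ such levels.

Hence
$$\int e^\ell d\Pi\ge2^{-8\eta(q+1)m^3-Cm^2}\int_{\mathcal Y}e^{\ell(x_0,y)}d\Pi(y).\tag{15}$$
By (14), (15) and the choice of $\eta$, $\Pi(G'\mid X)\to0$.

Under the augmented posterior, $\log\int e^\theta\to0$ in probability. We have therefore shown that
$$E_{\theta_0^{(n)}}\Pi\big(\|\log f-\theta_0^{(n)}\|_\infty\le\tfrac12\mid X\big)\to0.\tag{16}$$

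**Step 5. A fixed truth.** Start with $\vartheta_0=0$ and $n_0=1$. Given $\vartheta_{i-1}$, let $\vartheta_i$ be the log-density (12) built from $\theta_*=\vartheta_{i-1}$ and $n=n_i$. Choose $n_i>n_{i-1}$ so large that the expectation in (16) is at most $1/i$, and $\|\vartheta_i-\vartheta_{i-1}\|_\infty\le2^{-i}/n_{i-1}$.

The uniform limit is a log-density $\log f_0$ with $\|\log f_0-\vartheta_i\|_\infty\le2^{-i}/n_i$. It lies in $\mathcal C^{2\eta}(1)$, because successive perturbations use disjoint levels. For samples of size $n_i$, the likelihood ratio between $f_0$ and $e^{\vartheta_i}$ is at most $e$. Hence, for $i\ge2$,
$$E_0\Pi\big(\|\log f-\log f_0\|_\infty\le\tfrac14\mid X_1,\dots,X_{n_i}\big)\le e/i .\qquad∎$$
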